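\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rlct}{rlct}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ur}{\underline{r}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\cSigma}{\overline{\Sigma}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
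\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[A telescoping inequality for matrix products]{A telescoping inequality for the fibers \\ of the multiplication map of deep linear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pepin Lehalleur and Rim\'anyi computed the codimension $C$, and the number $\theta$ of top-dimensional components, of the variety of matrix tuples with a prescribed product. We derive their formulas from a single inequality between triangular numbers. The argument treats all ranks and all orderings of the matrix sizes at once. In particular, the permutation invariance of $C$ and $\theta$, which was the hard step in earlier proofs, is no longer needed as an input. We also obtain their Poincar\'e series by a short count over finite fields, and give an elementary proof that the real log-canonical threshold of the squared error is half the codimension of its zero set.
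\end{abstract}

\maketitle

\section{Introduction}

When matrices are multiplied one after another, the rank of the partial product can only drop, and every drop has a price in codimension. This paper finds the cheapest ways to reach a given rank, by bounding each price from below so that the bounds telescope.

\subsection{Mathematical setting}

Let $k$ be any field, let $N\geq 1$, and let $\ud=(d_0,\ldots,d_N)\in\N^{N+1}$, where $0\in\N$. We write $\Mat_{a,b}$ for the space of $a\times b$ matrices and consider
\[
\mult:\Rep_{\ud}=\prod_{i=1}^N\Mat_{d_i,d_{i-1}}\longrightarrow\Mat_{d_N,d_0},
\qquad A=(A_1,\ldots,A_N)\mapsto A_N\cdots A_1 .
\]
Throughout, $r$ is an integer with $0\leq r\leq\min\ud$, and $B\in\Mat_{d_N,d_0}(k)$ has rank $r$. Our objects are the $k$-varieties
\[
\Sigma^r_{\ud}=\{\rk\mult(A)=r\},\qquad
\cSigma^r_{\ud}=\{\rk\mult(A)\leq r\},\qquad
\mult^{-1}(B).
\]
Their codimensions are always taken in $\Rep_{\ud}$. We put $C=\codim\Sigma^r_{\ud}$, and let $\theta$ be the number of irreducible components of $\Sigma^r_{\ud}$ of codimension $C$.

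\subsection{The results}

The main result of Pepin Lehalleur and Rim\'anyi \cite{PLR} determines $C$ and $\theta$. They reach it in three stages: a Poincar\'e series, a quadratic integer program, and finally a closed formula \cite[Theorems 5.5, 6.1, 7.10]{PLR}. We prove all three, starting from the last.

Theorem~\ref{thm:main} gives the closed formula in the shape
\[
C=\binom{t-r+1}{2}-\sum_{i:\,d_i\leq t}\binom{t-d_i+1}{2},\qquad\theta=\binom{m}{h},
\]
where $t,m,h$ are explicit integers depending symmetrically on the $d_i$. Its proof uses two lemmas: a known stratification by the ranks of partial products (Lemma~\ref{lem:strata}), and an inequality between integers (Lemma~\ref{lem:key}). Adding up $N$ instances of the inequality gives $C$. The cases of equality are described by $m$ binary digits with sum $h$, which gives $\theta$ and lists the components. Permutation invariance and the integer program follow at once (Section~\ref{sec:forms}).

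Theorem~\ref{thm:series} is the Poincar\'e series identity. We obtain it by computing in two ways the probability that a product of random matrices over a finite field is injective. It is not used in the proof of Theorem~\ref{thm:main}.

\subsection{Deep linear networks}

Over $\R$, the function $K_B(A)=\|\mult(A)-B\|^2$, with the Frobenius norm, is the loss of a deep linear network with layer widths $\ud$. Its real log-canonical threshold governs the asymptotics of Bayesian learning \cite{Wat}. By comparing their formula with a computation of Aoyagi \cite{Aoy}, the authors of \cite{PLR} found that this threshold is $\frac12\codim\mult^{-1}(B)$. In Theorem~\ref{thm:rlct} we prove this equality directly, without Aoyagi's theorem and without resolution of singularities.

We do not revisit two complements in \cite{PLR}: the multiplicity of the threshold, which is quoted there from \cite{Aoy}, and the description by avoiding ideals sketched in the appendix.

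\subsection{Related works}

The proof in \cite{PLR} uses quiver representations, a spectral sequence in equivariant cohomology, and the closest vector problem in type A root lattices. Koncki and Rim\'anyi \cite{KR} went on to describe the top-dimensional components of $\Sigma^0_{\ud}$ for every ordering of $\ud$, in terms of lace diagrams.

The work closest to ours is by Terpai \cite{Ter}, who gave an elementary proof of permutation invariance. The strata of Section~\ref{sec:strata} and their codimensions are taken from his paper. He encodes them in transfer operators and proves that these commute up to terms of higher order. Once $\ud$ may be sorted, $C$ and $\theta$ for $r=0$ follow from the filling rule in Tian's paper \cite[Lemma~2.2, Proposition~2.9]{Tian}. The simplest earlier route known to us thus has four steps: stratify, reduce to $r=0$, prove invariance, and solve the sorted problem. We keep the first step and replace the other three by Lemma~\ref{lem:key}.

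Telescoping against a potential is the standard way to certify a shortest path, and the quadratic identity in Lemma~\ref{lem:key} is, up to a shift, the one behind a change of basis in \cite[\S3]{Ter}. Our integers $t,m,h$ are variants of parameters found in \cite{Aoy,PLR,Tian}. The new point is to cut the quadratic potential off at $t$, which makes the bound sharp for every ordering of $\ud$.

Section~\ref{sec:series} combines two familiar devices: counting quiver representations over finite fields \cite{Rei}, and recovering a rank distribution from its moments, used for matrix products in \cite{NVP}. Concerning Section~\ref{sec:rlct}, a proof independent of \cite{Aoy} is given for $B=0$ in \cite{Tian}, together with much finer asymptotics. It relies on the singular value law of complex Gaussian products and on principalization of ideals. Our argument needs only the Gram--Schmidt process, applied as in the classical Bartlett decomposition.

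\section{Rank sequences and the multiplication map}\label{sec:strata}

In this section ``irreducible'' means geometrically irreducible. All subvarieties and maps are defined over $k$.

The $d\times a$ matrices of rank $b$ form an orbit of $\GL_d\times\GL_a$, hence a smooth irreducible variety. Let $U$ be its open subset where the upper left $b\times b$ block $\alpha$ is invertible. The elements of $U$ are the matrices
\begin{equation}\label{eq:chart}
X=\begin{pmatrix}\alpha&\beta\\ \gamma&\gamma\alpha^{-1}\beta\end{pmatrix}
=\underbrace{\begin{pmatrix}\alpha&0\\ \gamma&1\end{pmatrix}}_{L_X}
\underbrace{\begin{pmatrix}1&0\\0&0\end{pmatrix}}_{J_b}
\underbrace{\begin{pmatrix}1&\alpha^{-1}\beta\\0&1\end{pmatrix}}_{R_X},
\end{equation}
with $L_X\in\GL_d$ and $R_X\in\GL_a$. So this variety has dimension $b(a+d-b)$, and codimension $(a-b)(d-b)$ in $\Mat_{d,a}$.

\begin{defn}
A \emph{rank sequence} is a sequence of integers $\ur=(r_0,\ldots,r_N)$ with $r_0=d_0$ and $0\leq r_i\leq\min(r_{i-1},d_i)$ for $i\geq1$. We set
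\[
\CS_{\ur}=\{A\in\Rep_{\ud}\ |\ \rk(A_i\cdots A_1)=r_i\text{ for }1\leq i\leq N\},
\qquad
c(\ur)=\sum_{i=1}^N(r_{i-1}-r_i)(d_i-r_i).
\]
\end{defn}

The $\CS_{\ur}$ are locally closed and partition $\Rep_{\ud}$.

\begin{lemma}[{cf.\ \cite[\S2]{Ter}}]\label{lem:strata}
The stratum $\CS_{\ur}$ is smooth and irreducible of codimension $c(\ur)$. If $r_N=r$, then $\CF_{\ur}=\CS_{\ur}\cap\mult^{-1}(B)$ is smooth and irreducible of codimension $c(\ur)+r(d_0+d_N-r)$, and has a $k$-point.
\end{lemma}

\begin{proof}
The first claim is known for $N=1$. For $N>1$, forgetting $A_N$ maps $\CS_{\ur}$ to $\CS_{(r_0,\ldots,r_{N-1})}$. Where $X=A_{N-1}\cdots A_1$ has the form \eqref{eq:chart}, the condition on $A_N$ is that the first $r_{N-1}$ columns of $A_NL_X$ have rank $r_N$. Permuting the rows and columns of $X$ gives such charts around every point of the base. So the map is a Zariski locally trivial bundle, whose fiber is smooth and irreducible of codimension $(r_{N-1}-r_N)(d_N-r_N)$ in $\Mat_{d_N,d_{N-1}}$. The claim follows by induction.

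For the second claim, change bases in $k^{d_0}$ and $k^{d_N}$ so that $B=J_r$. Then $(J_{r_1},\ldots,J_{r_N})$ is a $k$-point of $\CF_{\ur}$. Let $U$ be the chart \eqref{eq:chart} around $B$. For $X\in U$, let $g_X$ be the linear automorphism of $\Rep_{\ud}$ which multiplies $A_N$ by $L_X$ on the left and $A_1$ by $R_X$ on the right. It preserves $\CS_{\ur}$, and
\begin{equation}\label{eq:gX}
\mult(g_XA)-X=L_X(\mult(A)-B)R_X .
\end{equation}
Hence $(X,A)\mapsto g_XA$ identifies $U\times\CF_{\ur}$ with the open subset $\CS_{\ur}\cap\mult^{-1}(U)$ of $\CS_{\ur}$. Since $\dim U=r(d_0+d_N-r)$, we are done.
\end{proof}

If a variety is partitioned into finitely many irreducible locally closed pieces, its top-dimensional components are the closures of the pieces of largest dimension. These closures are distinct, because each piece is open and dense in its closure. It therefore remains to minimize $c(\ur)$ and to count the minimizers.

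\section{Explicit formulas for $C$ and $\theta$}\label{sec:main}

\subsection{Triangular numbers and the main statement}

For an integer $x$, write $x_+=\max(x,0)$ and $T(x)=x_+(x_++1)/2$.

\begin{defn}\label{def:t}
Let $t$ be the largest integer at which the function
\[
H(x)=x-r-\sum_{i=0}^N(x-d_i)_+
\]
is nonnegative. Put $h=H(t)$, $I=\{i\ |\ d_i\leq t\}$ and $m=|I|-1$.
\end{defn}

Since $H(\min\ud)\geq0$ and $H(x)\to-\infty$ as $x\to\infty$, the integer $t$ exists and $t\geq\min\ud\geq r$. From $H(t+1)=h-m$ we get $0\leq h<m$.

\begin{thm}\label{thm:main}
The varieties $\Sigma^r_{\ud}$ and $\cSigma^r_{\ud}$ have codimension
\[
C=T(t-r)-\sum_{i=0}^NT(t-d_i),
\]
and $\mult^{-1}(B)$ has codimension $C+r(d_0+d_N-r)$. Each of the three has exactly $\theta=\binom mh$ top-dimensional irreducible components.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:key}
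For integers $a,d$ and $b\leq\min(a,d)$ we have
\[
(a-b)(d-b)\ \geq\ T(t-b)-T(t-a)-T(t-d).
\]
\begin{enumerate}[label=(\roman*)]
\item If $\max(a,d)\leq t$, equality holds if and only if $a+d-b-t\in\{0,1\}$.
\item If $\max(a,d)>t$, equality holds if and only if $b=\min(a,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume $a\leq d$. If $d\leq t$, the three arguments of $T$ are nonnegative, and expanding shows that the left side minus the right side is $y(y-1)/2$, where $y=a+d-b-t$. If $d>t$, then $T(t-d)=0$ and the difference is
\[
\sum_{j=b}^{a-1}\bigl(d-b-(t-j)_+\bigr).
\]
Every term is positive, since $d-b\geq d-j>(t-j)_+$.
\end{proof}

Let $\ur$ be a rank sequence with $r_N\leq r$. Apply the lemma to $(a,d,b)=(r_{i-1},d_i,r_i)$ and sum over $i=1,\ldots,N$. As $r_0=d_0$, this gives
\begin{equation}\label{eq:telescope}
c(\ur)\ \geq\ T(t-r_N)-\sum_{i=0}^NT(t-d_i)\ \geq\ T(t-r)-\sum_{i=0}^NT(t-d_i).
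\end{equation}
Because $t\geq r$, the second inequality is an equality exactly when $r_N=r$.

To read off when the first is an equality, let $i_0=\min I$. The numbers $d_0,\ldots,d_{i_0-1}$ exceed $t$, so (ii) forces, by induction,
\begin{equation}\label{eq:before}
r_i=\min(d_0,\ldots,d_i)\qquad(i\leq i_0).
\end{equation}
In particular $r_{i_0}=d_{i_0}\leq t$. From then on all ranks are at most $t$, and (i) and (ii) say that
\begin{equation}\label{eq:after}
r_i=\begin{cases}
r_{i-1}-(t-d_i)-y_i\ \text{ with }y_i\in\{0,1\}&\text{if }i\in I,\\
r_{i-1}&\text{if }i\notin I
\end{cases}
\qquad(i>i_0).
\end{equation}
These rules give $r_N=t-\sum_{i\in I}(t-d_i)-\sum y_i=r+h-\sum y_i$. Thus $r_N=r$ if and only if exactly $h$ of the $m$ digits $y_i$ equal $1$.

Conversely, for each such choice of digits, \eqref{eq:before} and \eqref{eq:after} define a rank sequence. Indeed, the sequence decreases weakly from $d_0$ to $r\geq0$, and $r_i\leq d_i$ is clear for $i\leq i_0$ and follows from $r_{i-1}\leq t$ for $i>i_0$. Different choices give different sequences. So the lower bound in \eqref{eq:telescope} is attained by exactly $\binom mh\geq1$ rank sequences, all with $r_N=r$. By Lemma~\ref{lem:strata}, the theorem follows. \qed

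\begin{example}
The proof also names the components. Take $r=0$ and $\ud=(8,7,5,9,5,8)$, an example from \cite{KR}. Here $H(8)=1$ and $H(9)=-3$, so $t=8$, $I=\{0,1,2,4,5\}$, $m=4$ and $h=1$. We find $C=36-1-6-6=23$ and $\theta=4$. The four components are the closures of the strata with rank sequences
\[
(8,6,3,3,0,0),\quad(8,7,3,3,0,0),\quad(8,7,4,4,0,0),\quad(8,7,4,4,1,0).
\]
\end{example}

\subsection{Permutation invariance and the other forms of the answer}\label{sec:forms}

The integers $t,m,h$ do not depend on the order of the $d_i$. Hence:

\begin{cor}\label{cor:perm}
Permuting the entries of $\ud$ changes neither $C$ nor $\theta$. \qed
\end{cor}

Let $d'_0\leq\ldots\leq d'_N$ be the entries of $\ud$ in increasing order. The case $r=0$ of the next statement is \cite[Theorem 6.1]{PLR}.

\begin{cor}
On the set of $(e_1,\ldots,e_N)\in\N^N$ with $\sum e_i=d'_0-r$, the function
\[
\sum_{1\leq j\leq i\leq N}e_i(e_j+d'_j-d'_{j-1})
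\]
has minimum $C$, attained at exactly $\theta$ points.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:perm} we may assume $d_i=d'_i$. The conditions $r_i\leq d_i$ are then automatic, so $e_i=r_{i-1}-r_i$ identifies the rank sequences ending in $r$ with the given set. The function is $c(\ur)$, because $d_i-r_i=\sum_{j=1}^i(e_j+d_j-d_{j-1})$.
\end{proof}

Finally we rewrite Theorem~\ref{thm:main} in the form of \cite[Theorem 7.10]{PLR}. Braces denote the fractional part in the formula for $C$.

\begin{cor}\label{cor:PLR}
Put $\delta_i=d'_i-r$. Then $m$ is the largest $l\leq N$ with $\sum_{i=0}^l\delta_i\geq l\delta_l$. With $S=\sum_{i=0}^m\delta_i$ we have
\[
C=\frac m2\left\{\frac Sm\right\}\left(1-\left\{\frac Sm\right\}\right)-\frac{m(m-1)}2\left(\frac Sm\right)^2+\sum_{0\leq i<j\leq m}\delta_i\delta_j,
\qquad
\theta=\binom{m}{\left|S-m\left\lfloor\frac Sm+\frac12\right\rfloor\right|}.
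\]
\end{cor}

\begin{proof}
We have $H(d'_l)=\sum_{i=0}^l\delta_i-l\delta_l$. As $H$ decreases weakly from $d'_0$ on, this is nonnegative exactly when $d'_l\leq t$, that is, when $l\leq m$. Put $\tau=t-r$. Then $h=\tau-\sum_{i=0}^m(\tau-\delta_i)=S-m\tau$, so $h=m\{S/m\}$. The lower entry of the binomial coefficient is therefore $h$ or $m-h$. Moreover
\[
2C=h+\tau^2-\sum_{i=0}^m(\tau-\delta_i)^2=h+\frac{S^2-h^2}m-\sum_{i=0}^m\delta_i^2,
\]
and it remains to substitute $\sum\delta_i^2=S^2-2\sum_{i<j}\delta_i\delta_j$.
\end{proof}

\begin{remark}
The statement in \cite{PLR} should be read with the absolute value shown here, and with $m$ computed from $\ud-r$, as the reduction to $r=0$ in its proof requires. For $\ud=(2,2,4)$ and $r=2$, computing $m$ from $\ud$ itself would give codimension $-1$.
\end{remark}

\section{Poincar\'e series}\label{sec:series}

Let $\CP_n=\prod_{i=1}^n(1-q^i)^{-1}$, and for a family $\underline n$ of natural numbers let $\CP_{\underline n}=\prod_i\CP_{n_i}$. We write $\ud-n$ for $(d_0-n,\ldots,d_N-n)$.

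The series of \cite{PLR} is a sum over the orbits of $\GL_{\ud}=\prod\GL_{d_i}$, acting on $\Rep_{\ud}$ by changes of bases. Its definition rests on Gabriel's theorem \cite{Gab}, which in this case says the following. For $0\leq i\leq j\leq N$, let $M_{ij}$ be the chain of linear maps with $k$ in positions $i,\ldots,j$, identities between them, and $0$ elsewhere. Over any field, every tuple is isomorphic to $\bigoplus M_{ij}^{\oplus\mu_{ij}}$ for a unique family $\umu=(\mu_{ij})$. Write $\umu\vdash\ud$ if this sum has dimensions $\ud$, and let $\CO_{\umu}$ be its orbit. On $\CO_{\umu}$ the product has rank $\mu_{0N}$.

\begin{thm}\label{thm:series}
The series $Q^r_{\ud}=\sum_{\umu\vdash\ud,\ \mu_{0N}=r}q^{\codim\CO_{\umu}}\CP_{\umu}$ has lowest term $\theta q^C$, and
\[
Q^r_{\ud}=\CP_r\sum_{s=0}^{\min\ud-r}(-1)^sq^{\binom s2}\CP_s\CP_{\ud-r-s}.
\]
\end{thm}

\begin{proof}
The orbits in the sum are irreducible and partition $\Sigma^r_{\ud}$, and each $\CP_{\umu}$ has constant term $1$. This gives the lowest term. The identity is one between rational functions, so it suffices to prove it at $q=1/p$ for all primes $p$. Choose $A\in\Rep_{\ud}(\F_p)$ uniformly at random, and let $\pi_j$ be the probability that $\mult(A)$ has rank $j$.

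We first show that $\pi_j=Q^j_{\ud}/\CP_{\ud}$. Over any field, $\Hom(M_{ab},M_{uv})$ has dimension $1$ if $u\leq a\leq v\leq b$, and $0$ otherwise. Order the summands of $M=\bigoplus M_{ab}^{\oplus\mu_{ab}}$ by $a+b$. The endomorphisms of $M$ are then block triangular, with arbitrary $\mu_{ab}\times\mu_{ab}$ diagonal blocks, and form a space whose dimension $\nu$ does not depend on the field. Since $|\GL_n(\F_p)|=p^{n^2}/\CP_n$, the stabilizer $\Aut(M)$ has $p^\nu/\CP_{\umu}$ elements. As $\dim\CO_{\umu}=\dim\GL_{\ud}-\nu$, the tuple $A$ is isomorphic to $M$ with probability $q^{\codim\CO_{\umu}}\CP_{\umu}/\CP_{\ud}$. Summing over $\umu$ gives the claim.

Now let $0\leq n\leq\min\ud$, and choose one more independent uniform matrix $A_0\in\Mat_{d_0,n}(\F_p)$. A uniform $a\times n$ matrix with $a\geq n$ is injective with probability $\CP_{a-n}/\CP_a$. Given that $A_{i-1}\cdots A_0$ is injective, $A_i\cdots A_0$ is uniform. So $A_N\cdots A_0$ is injective with probability $\CP_{\ud-n}/\CP_{\ud}$. Conditioning instead on $A$, and reducing $A_0$ modulo $\ker\mult(A)$, we find that the same probability is $\sum_{j\geq n}\pi_j\CP_{j-n}/\CP_j$. Therefore
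\[
\CP_{\ud-n}=\sum_{j=n}^{\min\ud}\CP_{j-n}\,\frac{Q^j_{\ud}}{\CP_j}.
\]
Set $n=r+s$, multiply by $(-1)^sq^{\binom s2}\CP_s$, and sum over $s$. By the $q$-binomial theorem, the coefficient of $Q^{r+l}_{\ud}/\CP_{r+l}$ on the right becomes
\[
\sum_{s=0}^l(-1)^sq^{\binom s2}\CP_s\CP_{l-s}=\CP_l\prod_{i=0}^{l-1}(1-q^i),
\]
which is $1$ for $l=0$ and $0$ for $l>0$.
\end{proof}

\section{The real log-canonical threshold}\label{sec:rlct}

In this section $k=\R$, and $\min\ud\geq1$, so that $K_B$ is not identically zero. By definition, $\rlct(K_B)$ is the supremum of the $u\in\R$ for which $K_B^{-u}$ is locally integrable on $\Rep_{\ud}(\R)$.

\begin{thm}\label{thm:rlct}
We have $\rlct(K_B)=\frac12\codim\mult^{-1}(B)$.
\end{thm}

The idea is to widen all layers to a common size and to damp the added coordinates by a factor $\eps$. The triangular numbers of Theorem~\ref{thm:main} then reappear as orders of vanishing of a product of minors.

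\subsection{Principal minors of Gaussian matrices}

Let $t$ be as in Definition~\ref{def:t}, and let $n=\max(t,d_0,\ldots,d_N)$. For a real $n\times n$ matrix $Y$, let $Y_{[l]}$ be its upper left $l\times l$ block, and put
\[
\Delta(Y)=\prod_{l=1}^t|\det Y_{[l]}|.
\]
Fix $0<s<1$. For a standard Gaussian variable $\xi$, the constant $\kappa=(\E|\xi|^{-s})^{T(t)}$ is finite.

\begin{lemma}\label{lem:gauss}
Let $G$ be an $n\times n$ matrix with independent standard Gaussian entries. For every fixed $Y$ we have $\E\,\Delta(GY)^{-s}\leq\kappa\,\Delta(Y)^{-s}$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_n$ be the rows of $G$. For $1\leq j\leq l\leq t$, let $V_{jl}$ be the space of vectors in $\R^l\times\{0\}\subset\R^n$ orthogonal to $z_1,\ldots,z_{j-1}$. By Gram--Schmidt, $|\det G_{[l]}|$ is the product over $j\leq l$ of the lengths of the orthogonal projections of $z_j$ to $V_{jl}$. Since $\dim V_{jl}\geq l-j+1$, we can successively choose orthonormal vectors $v_{jj},\ldots,v_{jt}$ with $v_{jl}\in V_{jl}$, as measurable functions of $z_1,\ldots,z_{j-1}$. Revealing the rows one at a time shows that the $T(t)$ variables $\xi_{jl}=\langle z_j,v_{jl}\rangle$ are independent standard Gaussians. As $\Delta(G)\geq\prod|\xi_{jl}|$, we get $\E\,\Delta(G)^{-s}\leq\kappa$.

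Now write $Y=QW$ with $Q$ orthogonal and $W$ upper triangular. Then $\Delta(ZW)=\Delta(Z)\Delta(W)$ for all $Z$, and $\Delta(Q)\leq1$. Hence $\Delta(GY)=\Delta(GQ)\Delta(W)\geq\Delta(GQ)\Delta(Y)$, and $GQ$ has the same distribution as $G$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $\Omega\subset\Rep_{\ud}(\R)$ be a ball, and let $\Omega_\eps$ be the set of $A\in\Omega$ for which $\mult(A)$ is within distance $\eps$ of a matrix of rank at most $r$. Then $\vol\Omega_\eps=O(\eps^{sC})$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $E_i$ be the diagonal $n\times n$ matrix whose first $d_i$ diagonal entries are $1$ and whose other diagonal entries are $\eps$. Since $\sum_{l=1}^t(l-d_i)_+=T(t-d_i)$, we have $\Delta(E_iZ)=\eps^{T(t-d_i)}\Delta(Z)$ for all $Z$. Take independent copies $G_1,\ldots,G_N$ of $G$, and put
\[
Y=E_NG_NE_{N-1}\cdots E_1G_1E_0 .
\]
Applying Lemma~\ref{lem:gauss} to $G_N,\ldots,G_1$ in turn gives
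\begin{equation}\label{eq:moment}
\E\,\Delta(Y)^{-s}\leq\kappa^N\eps^{-s\sum_{i=0}^NT(t-d_i)}.
\end{equation}

Let $A_i$ be the upper left $d_i\times d_{i-1}$ block of $G_i$. Consider the event that $A\in\Omega_\eps$ and all other entries of the $G_i$ lie in $[-1,1]$. Its probability is at least a positive constant times $\vol\Omega_\eps$. On this event $Y$ differs by $O(\eps)$ from $\mult(A)$ bordered with zeros, hence from a bounded matrix of rank at most $r$. Multilinearity in the columns gives $\det Y_{[l]}=O(\eps^{(l-r)_+})$, and so $\Delta(Y)=O(\eps^{T(t-r)})$, uniformly on the event. By \eqref{eq:moment} and Markov's inequality, its probability is $O(\eps^{sT(t-r)-s\sum T(t-d_i)})=O(\eps^{sC})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rlct}}

Put $D=r(d_0+d_N-r)$, so that $\codim\mult^{-1}(B)=C+D$. A change of bases in $\R^{d_0}$ and $\R^{d_N}$ replaces the norm in $K_B$ by an equivalent one, so we may assume $B=J_r$.

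By Lemma~\ref{lem:strata}, the real fiber contains a nonempty submanifold $\CF_{\ur}(\R)$ of codimension $C+D$. In local coordinates adapted to it, $K_B=O(x_1^2+\cdots+x_{C+D}^2)$. Hence $K_B^{-u}$ is not locally integrable when $2u\geq C+D$.

For the opposite bound, fix a ball and let $Z_\eps$ be its subset where $K_B\leq\eps^2$. Let $X$ range over a compact neighborhood of $B$ in the chart $U(\R)$ of \eqref{eq:chart}. The sets $g_XZ_\eps$ all lie in one ball $\Omega$. By compactness and \eqref{eq:gX}, there is a constant $\lambda>0$ such that
\[
\vol(g_XZ_\eps)\geq\lambda^{-1}\vol Z_\eps,
\qquad
\|\mult(A)-X\|\leq\lambda\eps\quad\text{for }A\in g_XZ_\eps .
\]
Let the $D$ entries of the blocks $\alpha,\beta,\gamma$ of $X$ run through a grid of mesh $3\lambda\eps$. The corresponding sets $g_XZ_\eps$ are disjoint subsets of $\Omega_{\lambda\eps}$, and their number is at least a positive constant times $\eps^{-D}$. Lemma~\ref{lem:tube} therefore gives $\vol Z_\eps=O(\eps^{sC+D})$. Summing over $\eps=2^{-j}$ shows that $K_B^{-u}$ is integrable on the chosen ball whenever $2u<sC+D$. As $s<1$ was arbitrary, the proof is complete. \qed

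\end{document}
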